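\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage[linktocpage,unicode]{hyperref}

\title[Matrix continued fractions and the Macdonald identities]
{Touchard-Riordan formulas, matrix continued fractions,\\ and the Macdonald identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05A19, 30B70; Secondary: 33D45, 33D67}
\keywords{Macdonald identities, quintuple product identity, continued fractions}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cmo}{\genfrac{}{}{0pt}{}{}{-}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\VV}{\mathcal{V}}
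\newcommand{\bT}{\mathbf{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\ha}{\hat a}
\newcommand{\ep}{\epsilon}

\begin{document}

\begin{abstract}
Josuat-Verg\`es and Kim found a continued fraction whose coefficients are the partial
sums of the series in Jacobi's triple product identity. We extend their theorem to the
Macdonald identities of all seven infinite families of reduced affine root systems.
In each case we give a continued fraction with explicit matrix weights, such that a
determinant of its coefficients is exactly the Macdonald sum restricted to a box. The
product side is recovered in the limit from the determinants of the weights.

Matrices of size one give back the original Touchard-Riordan--like formula. Matrices of
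size three give a finite version of the quintuple product identity, and of the two
identities for which Josuat-Verg\`es and Kim asked for one. We also show that the
partial sums of the quintuple product series are not generated by a scalar T-fraction
with polynomial weights.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\part*{Introduction}

The formula of Touchard \cite{touchard} and Riordan \cite{riordan} for crossings in
chord diagrams writes the coefficients of a continued fraction as combinations of
ballot numbers. Josuat-Verg\`es and Kim \cite[Theorem~0.1]{JVK} discovered a formula of
this kind that contains Jacobi's triple product identity. Let
$\lambda_n=(1+yq^n)(1+y^{-1}q^n)$ for odd $n$ and $\lambda_n=(1-q^n)^2$ for even $n$.
Up to a rescaling of $z$, their theorem is
\begin{equation}\label{jvk}
[z^n]\left(\frac11\cmo\frac{\lambda_1z}{1}\cmo\frac{\lambda_2z}{1}\cmo\dotsb\right)
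=\sum_{k=0}^n\left(\tbinom{2n}{n-k}-\tbinom{2n}{n-k-1}\right)
\sum_{j=-k}^ky^jq^{k(k+1)-j^2}.
\end{equation}
Equivalently, the inner sum is the coefficient of $z^k$ in the T-fraction obtained by
changing each partial denominator to $1+z$. Once $q$ is inverted, this sum is a monomial
times a partial sum of $\sum_j y^jq^{j^2}$. As $k\to\infty$, the triple product
emerges from the weights $\lambda_n$.

Related continued fractions were later treated by Prodinger \cite{prodinger} and Kim
\cite{kim}. The most general formulas are those of Kim and Stanton \cite{KS}, who
expanded the moments of all Askey-Wilson polynomials as multiple sums; \eqref{jvk}
concerns a special case of these moments. As far as we know, the exact truncation in
\eqref{jvk} has not been extended beyond the triple product. Problem~1 of \cite{JVK}
asks for such results for the series $\sum_j(3j+1)q^{3j^2+2j}$ and
$\sum_j(6j+1)q^{3j^2+j}$, and mentions the quintuple product as a harder case. The
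known finite forms of the quintuple product \cite{CCG,GZ} are of another nature: they
are terminating summations whose terms carry $q$-binomial coefficients.

The triple and quintuple products are the rank one cases of the Macdonald identities
\cite{macdonald}. Our goal is to extend \eqref{jvk} to all seven infinite families of
these identities.

\medskip

The continued fraction depends on an integer $r\geq1$ and a polynomial
\[
A(t)=\prod_{i=1}^{r+2}(1-a_it)=\sum_{m=0}^{r+2}\alpha_mt^m .
\]
Let $e_1,\dots,e_r$ be the standard column vectors. Put $e_0=0$, $e_{-j}=-e_j$, and
$w_n=\sum_{m=1}^{r+2}\alpha_mq^{nm}e_{m-r-1}$. Define $r\times r$ matrices by
$\bu_n=q^ne_1e_r^{\mathsf T}$ and
\begin{align*}
\bb_ne_j&=q^ne_{j+1}+q^{-n}e_{j-1}\qquad(1\le j<r),\\
\bb_ne_r&=q^nw_n+q^{-n}e_{r-1}+(q^n-q^{-n})\,\alpha_{r+2}\,q^{n(r+2)-2}e_1,\\
\bc_ne_j&=(q^n-q^{-n})\sum_{m=0}^{r+2}\alpha_mq^{j+(n-1)m}e_{j+m-r-1}
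\qquad(1\le j\le r),
\end{align*}
where $e_{r+1}$ in the last line stands for $w_{n-1}$. The continued fraction is the
formal power series $\bT(z)=\bT_0(z)$ given by
\begin{equation}\label{frac}
\bT_n(z)=\Big((1+z^2)I-z\,\bb_n-z^2\,\bc_{n+1}\bT_{n+1}(z)\,\bu_n\Big)^{-1}.
\end{equation}
For a set $E\subseteq\{1,-1\}$, define vectors $\nu_k$ and scalars $W_k$ by
\begin{equation}\label{defnu}
\sum_{k\geq0}\nu_kz^k=\prod_{\tau\in E}(1-\tau z)\cdot\bT(z)e_1,\qquad
W_k=\det(\nu_k,\nu_{k+1},\dots,\nu_{k+r-1}).
\end{equation}

Now take $N\geq1$ and $E,F\subseteq\{1,-1\}$ with $r=2N+|E|+|F|-2\geq1$. Choose as
parameters $a_1,\dots,a_{r+2}$ the quantities
\begin{equation}\label{special}
qy_i,\ q/y_i\quad(1\le i\le N),\qquad\tau\quad(\tau\in E),\qquad\tau q\quad(\tau\in F).
\end{equation}
Let $\ep_E=\prod_{\tau\in E}(-\tau)$, define $\ep_F$ likewise, and put
$\ep=\ep_E\ep_F$ and $G_j(y)=y^j+\ep_Fy^{-j}$. The \emph{truncated Macdonald sum} is
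\begin{equation}\label{defM}
M_k(q)=\det_{i,j}\Bigg(\sum_{\substack{n\in\Z\\|j+rn|\le k+(r-|E|)/2}}
\ep^nq^{rn^2+2jn}\,G_{j+rn}(y_i)\Bigg),
\end{equation}
where $1\le i\le N$ and $j=\frac{|F|}2,\frac{|F|}2+1,\dots,\frac{|F|}2+N-1$. With the
same indices, let $\Delta=\det(G_j(y_i))$, which is a Weyl denominator. Finally, put
\[
v_l(y)=\sideset{}{'}\sum_{\substack{n\in\Z,\ n\geq0\\ j=l-r(n+1/2)\geq0}}
\ep^nq^{(2n+1)j+rn(n+1)}G_j(y),
\]
where the prime means that a term with $j=0$ is halved.

\begin{thm}\label{thm:main}
With the parameters \eqref{special}, the following hold.
\begin{enumerate}
\item[(i)] For every $k\geq1$,
\[
W_k=2^{|E|-1}\big((-1)^{r-1}\ep\big)^k\,q^{k(k+r+1-|E|)}\,\frac{M_k(q^{-1})}{\Delta}.
\]
\item[(ii)] For each $i$, there is a row vector $\ell_i$ such that
$\ell_i\nu_k=v_{k+1-|E|/2}(y_i)$ for all $k\geq0$. If $E=\{-1\}$ and $\mathbf J(z)$
denotes the fraction \eqref{frac} with $1+z^2$ replaced by $1-2z$, then
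\begin{equation}\label{TR}
[z^n]\,\ell_i\mathbf J(z)e_1
=\sum_{k=0}^n\left(\tbinom{2n}{n-k}-\tbinom{2n}{n-k-1}\right)v_{k+1/2}(y_i).
\end{equation}
\end{enumerate}
\end{thm}

For $N=1$, $E=\{-1\}$ and $F=\emptyset$, we have $r=1$ and \eqref{TR} is exactly
\eqref{jvk}. The product side comes from the next theorem, whose proof uses no theta
function identity. As usual, $(x;q)_\infty=\prod_{n\geq0}(1-xq^n)$.

\begin{thm}\label{thm:limit}
Let $q,a_1,\dots,a_{r+2}$ be indeterminates, $p=1/q$ and $\ha_i=1/a_i$. For any $E$, the
quantity $D_k=((-1)^{r-1}\alpha_{r+2})^{-k}p^{k(k-1)}W_k$ is a polynomial in $p$ and the
$\ha_i$. For $k>2r$, it satisfies
\[
D_k\equiv\prod_{i<j}(\ha_i\ha_j;p^2)_\infty\mod p^{2(k-r)}.
\]
\end{thm}

Under \eqref{special} we have $\alpha_{r+2}=\ep q^{2N+|F|}$, so that
$D_k=2^{|E|-1}M_k(p)/\Delta$. Letting $k\to\infty$ and renaming $p$ as $q$, we obtain
\begin{equation}\label{macdo}
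2^{|E|-1}M_\infty(q)=\Delta\prod_{i<j}(a_ia_j;q^2)_\infty .
\end{equation}
Write $\theta(x)=(x;q^2)_\infty(q^2/x;q^2)_\infty$. Up to a monomial and a factor free of
the $y_i$, the right-hand side is
$\prod_{i<j}\theta(y_iy_j)\theta(y_i/y_j)
\prod_i\prod_{\tau\in E}\theta(\tau qy_i)\prod_{\tau\in F}\theta(\tau y_i)$.
Thus \eqref{macdo} gives the following Macdonald identities, in the determinant form
and with the labels of Rosengren and Schlosser \cite[Proposition~6.1]{RS}:
\[
\begin{array}{c|cccccc}
&B_N&B_N^\vee&C_N&C_N^\vee&BC_N&D_N\\\hline
E&\emptyset&\emptyset&\{\pm1\}&\{1\}&\{\pm1\}&\emptyset\\
F&\{1\}&\{\pm1\}&\{\pm1\}&\{1\}&\{1\}&\emptyset\\
r&2N-1&2N&2N+2&2N&2N+1&2N-2
\end{array}
\]

The first part of this article proves the two theorems. It ends with the quintuple
product and the two series from \cite[Problem~1]{JVK}, and with a proof that the scalar
analog of \eqref{jvk} fails for the quintuple product
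(Proposition~\ref{prop:scalar}). The second part treats the seventh family, $A_{N-1}$,
by a matrix T-fraction expanded at both $0$ and $\infty$ (Theorem~\ref{thm:A}). We do
not treat the exceptional root systems.

Several ideas used here come from earlier work. Rodrigues formulas for polynomials
orthogonal with respect to all solutions of a semiclassical Pearson equation were given
in the differential case by Aptekarev, Marcell\'an and Rocha \cite{AMR}. Our quotient
$\PP/\RR_0\PP$ is a $q$-de Rham cohomology in the sense of Aomoto, and determinants of
parameter shifts like that of Lemma~\ref{lem:gamma} occur in \cite{AI,IW}. Milne
\cite{milne} and Gustafson \cite{gustafson} derived the Macdonald identities from
summations with free parameters. Passing between root systems by putting parameters at
half-periods is done in \cite{RS}. What is new here is the explicit continued fractions
and their exact relation with the truncated sums.

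\part{Finite versions of the Macdonald identities of types $B$, $B^\vee$, $C$, $C^\vee$, $BC$ and $D$}

\section{Preliminaries}

We work over a field $K$ of characteristic $0$. The variables $q$ and $y_i$ are
indeterminates, and we adjoin their roots when needed. Let $X=t+t^{-1}$ and $\PP=K[X]$.
Thus $\PP$ consists of the Laurent polynomials invariant under $t\mapsto1/t$, and degrees
are taken in $X$. Put
\[
\partial g=\frac{g(t)-g(1/t)}{t-1/t},\qquad U_k=\partial t^k .
\]
The operator $\partial$ is $\PP$-linear and $U_{-k}=-U_k$. For $k\geq1$, $U_k$ is monic
of degree $k-1$, and $\sum_{k\geq0}U_{k+1}z^k=(1-Xz+z^2)^{-1}$.

For a Laurent polynomial $g$, define
$\RR_ng=-\partial\big(t^{-r-1}A(q^nt)g(qt)\big)\in\PP$. Explicitly,
\begin{equation}\label{Rt}
\RR_nt^j=-\sum_{m=0}^{r+2}\alpha_mq^{j+nm}U_{j+m-r-1}.
\end{equation}
It follows that $\RR_n1$ is monic of degree $r$, and that $q^i\RR_n(t^i+t^{-i})$ is monic
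of degree $i+r$ for $i\geq1$. So $\RR_n$ raises degrees in $\PP$ by exactly $r$, and each
$f\in\PP$ is congruent modulo $\RR_0\PP$ to a unique combination of $U_1,\dots,U_r$. We
denote the column vector of coefficients of this combination by $\overline f$.

\begin{lem}\label{lem:comm}
For $f\in\PP$ and $\delta=\pm1$, we have
$\RR_n(t^\delta\RR_{n+1}f)=q^{-\delta}\RR_n\RR_{n+1}(t^\delta f)$.
\end{lem}

\begin{proof}
Let $B(t)=t^{-r-1}A(q^nt)$, so that $\RR_{n+1}g=-q^{r+1}\partial(B(qt)g(qt))$. For
integers $\gamma$ and $\delta$, substitution shows that
$q^{-r-1}\RR_n(t^\gamma\RR_{n+1}(t^\delta f))$ equals
\[
q^{\gamma+2\delta}\,\partial\left(\frac{t^{\gamma+\delta}B(t)B(q^2t)f(q^2t)}{qt-(qt)^{-1}}\right)
-q^\delta B(t)B(1/t)f(t)\,\partial\left(\frac{(qt)^{\gamma-\delta}}{qt-(qt)^{-1}}\right).
\]
The last fraction has the same image under $\partial$ for $\gamma-\delta=1$ and for
$\gamma-\delta=-1$, since the two fractions differ by $1$. Comparing
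$(\gamma,\delta)=(\pm1,0)$ with $(0,\pm1)$ gives the lemma.
\end{proof}

The following lemma will be used in both parts.

\begin{lem}\label{lem:lin}
Let $c:\VV\to K^N$ be a surjective linear map, with values written as rows. Let
$\omega_0,\omega_k:\VV\to K^d$ be linear maps that agree on $\ker c$, with $\omega_0$
bijective. Suppose that there are a linear map $\phi:K^d\to K^N$ and $N\times N$ matrices
$\Theta_0,\Theta_k$, with $\Theta_0$ invertible, such that
$\phi\,\omega_h(L)=c(L)\Theta_h$ for $h\in\{0,k\}$ and all $L\in\VV$. Then
$\det(\omega_k\omega_0^{-1})=\det\Theta_k/\det\Theta_0$.
\end{lem}

\begin{proof}
The map $\phi$ is surjective with kernel $\omega_0(\ker c)$. On this kernel,
$\omega_k\omega_0^{-1}$ is the identity. On the quotient $K^N$, it is right
multiplication by $\Theta_0^{-1}\Theta_k$.
\end{proof}

\section{Expansion of the continued fraction}

In this section the parameters $a_i$ are arbitrary.

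\begin{prop}\label{prop:frac}
We have $\bT(z)e_1=\sum_{k\geq0}\overline{U_{k+1}}\,z^k$ and
$\mathbf J(z)e_1=\sum_{n\geq0}\overline{(X+2)^n}\,z^n$.
\end{prop}

\begin{proof}
Let $\Phi_n=\RR_0\RR_1\dotsm\RR_{n-1}$ and $P_{n,j}=\Phi_nU_j$. For $n\geq0$ and
$1\le j\le r$, the degree of $P_{n,j}$ is $nr+j-1$, so these polynomials form a basis of
$\PP$. Those with $n\geq1$ lie in $\RR_0\PP$. Hence $\overline f$ lists the coordinates
of $f$ on $P_{0,1},\dots,P_{0,r}$.

We compute multiplication by $X$ in this basis. We claim that
\[
X\Phi_nf=\Phi_n\big((q^{-n}t+q^nt^{-1})f\big)\qquad(f\in\PP).
\]
This is trivial for $n=0$, and for $n=1$ it is the $\PP$-linearity of $\partial$. To pass
from $n\geq1$ to $n+1$, replace $f$ by $\RR_nf$ and use Lemma~\ref{lem:comm}.

Take $f=U_j$, and use $tU_j=U_{j-1}+t^j$ and $t^{-1}U_j=U_{j+1}-t^j$. With \eqref{Rt},
we obtain
\begin{equation}\label{rec}
XP_{n,j}=q^nP_{n,j+1}+q^{-n}P_{n,j-1}
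+(q^n-q^{-n})\sum_{m=0}^{r+2}\alpha_mq^{j+(n-1)m}P_{n-1,j+m-r-1},
\end{equation}
where the last term is absent for $n=0$. We have $P_{n,-j}=-P_{n,j}$. So for
$1\le j\le r$, the only terms in \eqref{rec} that remain to be expressed in the basis are
$P_{n,r+1}$ and $P_{n-1,r+1}$, which occur when $j=r$. Let
$\mathbf P_n=(P_{n,1},\dots,P_{n,r})$. Applying $\Phi_n$ to \eqref{Rt} with $j=0$ gives
$P_{n,r+1}=P_{n+1,1}+\mathbf P_nw_n$. Therefore \eqref{rec} becomes
\[
X\mathbf P_n=\mathbf P_{n+1}\bu_n+\mathbf P_n\bb_n+\mathbf P_{n-1}\bc_n .
\]

So the matrix $H$ of multiplication by $X$ is block tridiagonal. The $(0,0)$ block of
$((1+z^2)I-zH)^{-1}$ is the generating function of paths from height $0$ to height $0$
that never go below $0$. A step from height $n$ is an up step of weight $z\bu_n$, a down
step of weight $z\bc_n$, or a level step of weight $z\bb_n$ or $-z^2I$. Weights are
multiplied from right to left. Cutting a path at its returns to the initial height gives
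\eqref{frac}, as in the scalar case \cite{flajolet}, so this block is $\bT(z)$. Since
$P_{0,1}=1$, its first column is $\overline{(1-Xz+z^2)^{-1}}$. The same argument with
$1-2z$ in place of $1+z^2$ gives the second formula.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}

Throughout this section, the parameters are those of \eqref{special}. Let
$\varpi_E(t)=\prod_{\tau\in E}(t^{1/2}-\tau t^{-1/2})$, and define $\varpi_F$ likewise.
For $l\in\Z+|E|/2$, put $V_l=\partial(t^l\varpi_E)$. Since
$\varpi_E(1/t)=\ep_E\varpi_E(t)$, we have
\begin{equation}\label{Vsym}
V_{-l}=-\ep_EV_l,\qquad XV_l=V_{l+1}+V_{l-1}.
\end{equation}
Let $l_0=1-|E|/2$. Expanding $\varpi_E$ shows that $V_{l_0+k}$ is the coefficient of $z^k$
in $\prod_{\tau\in E}(1-\tau z)/(1-Xz+z^2)$, which is monic of degree $k$. There is one
exception: when $|E|=2$, we have $V_0=2$ instead of $1$. Apart from this exception,
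Proposition~\ref{prop:frac} gives $\nu_k=\overline{V_{l_0+k}}$.

Let $\VV$ be the space of linear forms on $\PP$ that vanish on $\RR_0\PP$. These are the
forms $f\mapsto\ell\overline f$, where $\ell$ is a row vector.

\begin{lem}\label{lem:twoterm}
A linear form $L$ on $\PP$ belongs to $\VV$ if and only if there is a row
$c(L)=(c_1,\dots,c_N)$ such that
\begin{equation}\label{twoterm}
q^{-j}L(V_{j+r/2})-\ep q^jL(V_{j-r/2})=\sum_{i=1}^Nc_iG_j(y_i)
\qquad(j\in\Z+|F|/2).
\end{equation}
The row $c(L)$ is unique, and it is enough to check \eqref{twoterm} for $j\geq0$.
\end{lem}

\begin{proof}
Let $\pi(t)=\prod_i(t+t^{-1}-y_i-y_i^{-1})$. Then
\[
t^{-r-1}A(t)=\ep\,q^{N+|F|/2}\,t^{-r/2}\,\varpi_E(t)\,\varpi_F(qt)\,\pi(qt).
\]
Hence $\RR_0f=q^{N+|F|/2}\QQ(\varpi_F\pi f)$, where
$\QQ G=-\ep\,\partial(t^{-r/2}\varpi_E(t)G(qt))$. The space $\varpi_F\PP$ is spanned by
the $G_j(t)$ with $j\in\Z+|F|/2$, and already by those with $j\geq0$. By \eqref{Vsym},
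\[
\QQ G_j=q^{-j}V_{j+r/2}-\ep q^jV_{j-r/2}.
\]
Now $L\in\VV$ means that the form $L\QQ$ on $\varpi_F\PP$ vanishes on $\varpi_F\pi\PP$.
The evaluations at $y_1,\dots,y_N$ are a basis of the forms with this property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Define $L_i$ by $L_i(V_l)=v_l(y_i)$ for $l\geq l_0$. Then $L_i(V_l)=0$ for $|l|<r/2$. For
$j>0$, separating the term $n=0$ in $v_{j+r/2}$ gives
\[
v_{j+r/2}(y)=q^jG_j(y)+\ep q^{2j}v_{j-r/2}(y).
\]
This is \eqref{twoterm}, with $c(L_i)$ the $i$th unit row. For $j=0$, the left-hand side
of \eqref{twoterm} is $(1+\ep_F)v_{r/2}=\frac12(1+\ep_F)^2=1+\ep_F=G_0$, as required.
So $L_i\in\VV$, which gives $\ell_i$. The exceptional value $V_0=2$ does no harm, since
$v_0=0$.

If $E=\{-1\}$, then $V_{1/2}=1$ and $\ep_E=1$, so \eqref{Vsym} gives
\[
(X+2)^n=\sum_{k=-n}^n\tbinom{2n}{n-k}V_{k+1/2}
=\sum_{k=0}^n\left(\tbinom{2n}{n-k}-\tbinom{2n}{n-k-1}\right)V_{k+1/2}.
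\]
Applying $L_i$ and Proposition~\ref{prop:frac} yields \eqref{TR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Put $\eta_l=\ep^{\lfloor l/r\rfloor}q^{-l^2/r}$ and $\gamma_j=q^j\eta_{j+r/2}$. For
$L\in\VV$, let $x_l=\eta_lL(V_l)$. Then \eqref{twoterm} reads
\begin{equation}\label{tele}
x_{j+r/2}-x_{j-r/2}=\gamma_j\sum_ic_iG_j(y_i),\qquad\text{with}\quad
\gamma_{j+rn}=\ep^nq^{-rn^2-2jn}\gamma_j .
\end{equation}
By \eqref{Vsym}, we also have $x_{-l}=\pm x_l$, with a sign that depends only on $l$
modulo $r$.

Let $I_k=\{l_0+k,\dots,l_0+k+r-1\}$. Define $\omega_k(L)=(x_l)_{l\in I_k}$, with
coordinates indexed by the classes of $l$ modulo $r$. The map $\omega_0$ is bijective,
because the $V_l$ with $l\in I_0$ have degrees $0,\dots,r-1$. If $c(L)=0$, then $x_l$ has
period $r$, so $\omega_k(L)=\omega_0(L)$. The forms $L_i$ show that $c$ is surjective.

Let $j$ be a column index in \eqref{defM}. Choose $l,l'\in I_k$ with
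$l\equiv-l'\equiv j+r/2$ modulo $r$. Since $\max I_k-r/2=k+(r-|E|)/2$, the difference
$x_l-x_{-l'}$ is the sum of \eqref{tele} over the indices $j+rn$ with
$|j+rn|\le k+(r-|E|)/2$. Thus
\[
\gamma_j^{-1}(x_l\pm x_{l'})=\big(c(L)\Theta_k\big)_j ,
\]
where $\Theta_k$ is the matrix whose determinant is $M_k(q^{-1})$. The left-hand side is
a linear function of $\omega_k(L)$ that does not depend on $k$.

For $k=0$, only $n=0$ contributes to \eqref{defM}, with one exception. If $E=\emptyset$,
then $n=-1$ also contributes to the column $j=r/2$, and doubles it. So $M_0=2\Delta$ if
$E=\emptyset$, and $M_0=\Delta$ otherwise. Lemma~\ref{lem:lin} now gives
\[
\det(\omega_k\omega_0^{-1})=M_k(q^{-1})/M_0 .
\]

We compute the same determinant directly. Passing from $I_h$ to $I_{h+1}$ replaces
$l=l_0+h$ by $l+r$. This permutes the classes cyclically and multiplies the product of
the $\eta_l$ by $\ep q^{-2l-r}$. Therefore
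\[
\det(\omega_k\omega_0^{-1})=\big((-1)^{r-1}\ep\big)^kq^{-k(k+r+1-|E|)}\,
\frac{\det(\overline{V_l})_{l\in I_k}}{\det(\overline{V_l})_{l\in I_0}} .
\]
For $k\geq1$, the numerator is $W_k$. The denominator is $2$ if $|E|=2$, and $1$
otherwise. Comparing the two expressions completes the proof.
\end{proof}

\section{\texorpdfstring{Limiting case $k\to\infty$ and the product side}{Limiting case and the product side}}

We now prove Theorem~\ref{thm:limit}, so the $a_i$ are indeterminates. Let
$R=\Z[p,\ha_1,\dots,\ha_{r+2}]$ and $\alpha=\alpha_{r+2}$. Write
$\prod_i(1-\ha_it)=\sum_m\hat\alpha_mt^m$, so that $\alpha_m=\alpha\hat\alpha_{r+2-m}$.
Call a sequence $f=(f_k)_{k\geq0}$ in $R[X]$ \emph{monic} if each $f_k$ is monic of
degree $k$. For such a sequence, put
\[
W_k(f)=\det(\overline{f_k},\dots,\overline{f_{k+r-1}}),\qquad
D_k(f)=((-1)^{r-1}\alpha)^{-k}p^{k(k-1)}W_k(f).
\]
By Proposition~\ref{prop:frac}, the $D_k$ of the theorem is of this form. We will use
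\[
\sigma_i=\sum_m\hat\alpha_mU_{i+1-m},\qquad\rho_0=\sigma_0,\qquad
\rho_i=\sigma_i-p^{2i}\sum_m\hat\alpha_mU_{i-1+m}\quad(i\geq1).
\]
Note that $\sigma_i$ is monic of degree $i$ when $i>r$.

\begin{lem}\label{lem:stable}
We have $D_k(f)\in R$. There is a series $D\in\Z[\ha_1,\dots,\ha_{r+2}][[p]]$,
independent of $f$, such that $D_k(f)\equiv D$ modulo $p^{2(k-r)}$ for $k>2r$. Moreover,
$D=1$ when all $\ha_i$ vanish.
\end{lem}

\begin{proof}
By \eqref{Rt}, $g_i=-\alpha q^{2i}\rho_i$ is a monic element of $\RR_0\PP$ of degree
$i+r$. Consider the determinant of $(g_0,\dots,g_{k-1},f_k,\dots,f_{k+r-1})$. In the monic
basis $(U_1,\dots,U_r,g_0,\dots,g_{k-1})$, it equals $(-1)^{kr}W_k(f)$. It has the same
value in the monic basis $(f_0,\dots,f_{k+r-1})$. Hence
\[
D_k(f)=\det\big([f_h]\rho_i\big)_{0\le i,h<k}\in R,
\]
where $[f_h]$ denotes the coordinate on $f_h$.

Let $M>r$ and $k\geq M+r$, and work modulo $p^{2M}$. For $i<M$, we have
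$\deg\rho_i<k$. For $i\geq M$, we have $\rho_i\equiv\sigma_i$. So all of
$\rho_0,\dots,\rho_{k-1}$ have degree less than $k$, and their determinant is the same in
every monic basis. Increasing $k$ by one adjoins a monic polynomial of degree $k$, which
does not change the determinant. This gives $D$ and the congruence. When all $\ha_i$
vanish, each $\rho_i$ is monic of degree $i$, so $D=1$.
\end{proof}

The product comes from the weights of the down steps. Put $\Gamma=\bc_1/(q^{-1}-q)$, so
that $\Gamma e_j=\overline{\RR_0t^j}$ for $1\le j\le r$.

\begin{lem}\label{lem:gamma}
We have
\[
\det\Gamma=(-1)^{\binom r2}q^{\binom{r+1}2}\prod_{i<j}(1-a_ia_j)
=-\alpha^{r+1}q^{\binom{r+1}2}\prod_{i<j}(1-\ha_i\ha_j).
\]
\end{lem}

\begin{proof}
In each $a_i$, the last column of $\Gamma$ has degree at most $2$ and the other columns
have degree at most $1$. So $\det\Gamma$ has degree at most $r+1$ in $a_i$.

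Suppose that $a_ia_j=1$ with $i\neq j$ and $a_i^2\neq1$. Then $A(a_i)=A(1/a_i)=0$, so
$\RR_0g$ vanishes at $t=a_i$ for every Laurent polynomial $g$. Evaluation at $a_i$ is
therefore a nonzero form $f\mapsto\ell\overline f$ with $\ell\,\Gamma=0$.

It follows that $\det\Gamma$ is $\prod_{i<j}(1-a_ia_j)$ times a factor free of the $a_i$.
When all $a_i$ vanish, $\Gamma e_j=q^je_{r+1-j}$, which determines this factor. The second
expression holds because $\binom r2+\binom{r+2}2$ is odd and
$(\prod a_i)^{r+1}=\alpha^{r+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let a prime indicate that each $a_i$ is replaced by $qa_i$. Thus $\overline f{}'$ is the
reduction of $f$ modulo $\RR_1\PP$. We claim that
$\overline{\RR_0(tf)}=\Gamma\overline f{}'$ for all $f\in\PP$. By Lemma~\ref{lem:comm},
both sides vanish on $\RR_1\PP$. They agree on $U_1,\dots,U_r$, because $tU_j-t^j\in\PP$.
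This proves the claim, and so for every $j$,
\[
\Gamma\,\overline{U_j}{}'=\overline{\RR_0t^j}=-\alpha q^j\,\overline{\sigma_j}.
\]
Let $U$ be the monic sequence $(U_{k+1})_{k\geq0}$. Let $\sigma$ be a monic sequence whose
$i$th term is $\sigma_i$ for $i>r$. For $k\geq r$, taking determinants over
$j=k+1,\dots,k+r$ gives
\[
\det\Gamma\cdot W_k'(U)=(-\alpha)^rq^{rk+\binom{r+1}2}\,W_{k+1}(\sigma).
\]
By Lemma~\ref{lem:gamma} and $\alpha'=q^{r+2}\alpha$, this is
$D_{k+1}(\sigma)=\prod_{i<j}(1-\ha_i\ha_j)\,D'_k(U)$. Letting $k\to\infty$, we get
\[
D(\ha)=\prod_{i<j}(1-\ha_i\ha_j)\cdot D(p\ha).
\]
Since $D(p^n\ha)\to D(0)=1$, iteration gives $D=\prod_{i<j}(\ha_i\ha_j;p^2)_\infty$.
\end{proof}

\section{The triple and quintuple products}

Here $N=1$ and $y=y_1$. First let $E=\{-1\}$ and $F=\emptyset$, so that $r=1$. With
$\lambda_0=0$, the definitions give
\[
2+\bb_n=\lambda_{2n}+\lambda_{2n+1},\qquad\bc_n\bu_{n-1}=\lambda_{2n-1}\lambda_{2n}.
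\]
So $\mathbf J(z)$ is the usual contraction of the fraction in \eqref{jvk}. Moreover,
$v_{k+1/2}(y)=\sum_{|j|\le k}y^jq^{k(k+1)-j^2}$ and $\ell_1=1$. Hence \eqref{TR} is
\eqref{jvk}.

Next let $E=\{\pm1\}$ and $F=\{1\}$, so that $r=3$ and
$A(t)=(1-t^2)(1-qt)(1-qyt)(1-qt/y)$. Put
\[
\chi_m=\frac{y^{m+1/2}-y^{-m-1/2}}{y^{1/2}-y^{-1/2}},\qquad
Q_k(q)=\sum_{n=-k}^kq^{3n^2+n}\chi_{3n}.
\]
Theorem~\ref{thm:main} gives, for $k\geq1$,
\begin{equation}\label{quint}
\det(\nu_{3k},\nu_{3k+1},\nu_{3k+2})=2q^{3k(3k+2)}Q_k(q^{-1}).
\end{equation}
By Theorem~\ref{thm:limit}, its limit is the quintuple product identity
\[
Q_\infty(q)=\prod_{i\geq1}(1-q^{2i})(1-yq^{2i})(1-y^{-1}q^{2i})
(1-y^2q^{4i-2})(1-y^{-2}q^{4i-2}).
\]
At $y=1$ we have $\chi_{3n}=6n+1$, and \eqref{quint} is a finite version of
\[
\sum_{n\in\Z}(6n+1)q^{3n^2+n}=\prod_{i\geq1}(1-q^{2i})^3(1-q^{4i-2})^2 .
\]
Similarly, for $E=\{1\}$, $F=\{\pm1\}$ and $y=1$, we get
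\[
\det(\nu_k,\nu_{k+1},\nu_{k+2})=q^{k(k+3)}\sum_{|3n+1|\le k+1}(3n+1)q^{-3n^2-2n},
\]
which is a finite version of
\[
\sum_{n\in\Z}(3n+1)q^{3n^2+2n}=\prod_{i\geq1}(1-q^i)(1-q^{2i-1})(1-q^{4i})^2 .
\]
These are the two identities of \cite[Problem~1]{JVK}, where the exponent $2$ of the very
last factor is omitted.

One would prefer a scalar T-fraction in place of \eqref{quint}. It does not exist, even
if we allow arbitrary normalizing factors and arbitrary constant weights for the level
steps.

\begin{prop}\label{prop:scalar}
Let $q\in\mathbb C^*$ with $q^4\neq1$. There are no $\kappa_1,\kappa_2\in\mathbb C^*$,
$\delta_n\in\mathbb C$ and $\mu_n\in\mathbb C[y,y^{-1}]$ such that
\[
\frac1{1+\delta_1z}\cmo\frac{\mu_1z}{1+\delta_2z}\cmo\frac{\mu_2z}{1+\delta_3z}\cmo\dotsb
=1+\kappa_1Q_1(q)z+\kappa_2Q_2(q)z^2+O(z^3).
\]
\end{prop}

\begin{proof}
Put $x=q^{-2}$. Since $\chi_{-m-1}=-\chi_m$, we have $Q_1=1+q^4(\chi_3-x\chi_2)$ and
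$Q_2=Q_1+q^{14}(\chi_6-x^2\chi_5)$. In the continued fraction, the coefficient of $z$ is
$\mu_1-\delta_1$, and that of $z^2$ is congruent to $\delta_1^2$ modulo $\mu_1$. So $\mu_1$
is proportional to $\mu=\chi_3-x\chi_2-c$ for some constant $c$, and $\chi_6-x^2\chi_5$ is
constant modulo $\mu$.

Let $f_m$ be the class of $\chi_m$ in $\mathbb C[y+y^{-1}]$ modulo the constants and the
multiples of $\mu$. Then $f_0=f_{-1}=0$, and $f_1,f_2$ are linearly independent. We have
$(y^i+y^{-i})\chi_m=\chi_{m+i}+\chi_{m-i}$. Multiplying $\mu$ by $y^i+y^{-i}$ for
$i=0,1,2,3$ therefore gives
\begin{align*}
f_3&=xf_2,&f_5&=(x-1)(x+1+c)f_1+(x^3-x+c)f_2,\\
f_4&=(x+c)f_1+(x^2-1)f_2,&f_6&=xf_5+c(x-1)f_2 .
\end{align*}
As $x\neq1$, the condition $f_6=x^2f_5$ becomes $xf_5=cf_2$. Its two coordinates give
$c=-(x+1)$ and $c=-x^2(x+1)$. This contradicts $x^2\neq1$.
\end{proof}

\part{A finite version of the Macdonald identity of type $A$}

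\section{A matrix T-fraction}

The notation of the first part is now reset. Fix $N\geq1$ and nonzero parameters $\zeta$,
$a_1,\dots,a_N$ and $b_1,\dots,b_N$. Put
\[
A(t)=\prod_{i=1}^N(1-a_it),\qquad B(t)=\prod_{i=1}^N(1-b_i/t),\qquad B_n(t)=B(q^{-n}t),
\]
and let $\alpha=\prod_i(-a_i)$. Let $\Omega$ be the subspace of $\Lambda=K[t,t^{-1}]$ with
ordered basis $t^{-N},\dots,t^{N-1}$. We define four families of endomorphisms of
$\Omega$:
\begin{align*}
\bd_nt^j&=\begin{cases}t^{j+1}&(j<N-1),\\t^N-(A-\zeta q^nB_n)/\alpha&(j=N-1),\end{cases}&
\bu\,t^j&=\begin{cases}0&(j<N-1),\\1/\alpha&(j=N-1),\end{cases}\\
\bs_nt^j&=\begin{cases}q^jt^jA&(j<0),\\\zeta q^{n-1}t^jB_{n-1}&(j\geq0),\end{cases}&
\bg_nt^j&=\begin{cases}t^j&(j<0),\\q^nt^j&(j\geq0).\end{cases}
\end{align*}
Thus $\bd_n$ is a companion matrix, and $\bs_n$ is a Sylvester matrix with rescaled
columns. The T-fraction is
\begin{equation}\label{fracA}
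\bT_n(z)=\Big(\bd_n-z\,\bg_n-(1-q^{n+1})\,z\,\bs_{n+1}\bT_{n+1}(z)\,\bu\Big)^{-1}.
\end{equation}
Since $\bd_n$ and $\bg_n$ are invertible, it has a formal expansion at $z=0$. It has
another at $z=\infty$, where $\bT_n=O(z^{-1})$. We define $\nu_l\in\Omega$ for $l\in\Z$
by applying $\bd_0\bT_0(z)$ to the vector $t^0$:
\[
\bd_0\bT_0(z)\,t^0=\sum_{k\geq0}\nu_{-k}z^k\quad\text{at }0,\qquad
\bd_0\bT_0(z)\,t^0=-\sum_{k\geq1}\nu_kz^{-k}\quad\text{at }\infty .
\]

Let $\RR_n^cf=A(t)f(qt)-cB_n(t)f(t)$ and $\RR_n=\RR_n^{\zeta q^n}$. The extreme exponents
of $\RR_0t^i$ are $i-N$ and $i+N$, so $\Lambda=\Omega\oplus\RR_0\Lambda$. Let $\overline f$
be the component of $f$ in $\Omega$.

\begin{prop}\label{prop:fracA}
We have $\nu_l=\overline{t^l}$ for all $l\in\Z$.
\end{prop}

\begin{proof}
We have $\RR_n^c(tg)=qt\,\RR_n^{c/q}g$. Also, $\RR_n^c\RR_{n+1}^{c'}$ is symmetric in $c$
and $c'$, because $B_{n+1}(qt)=B_n(t)$. For $\Psi_n=\RR_0\dotsm\RR_{n-1}$, these two facts
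give
\begin{equation}\label{psi}
\Psi_n(tg)=q^nt\,\Psi_{n-1}\RR_{n-1}^{\zeta/q}g\qquad(n\geq1).
\end{equation}
By definition,
\[
q^n\RR_{n-1}^{\zeta/q}g=\RR_{n-1}g-(1-q^n)A(t)g(qt)
=q^n\RR_{n-1}g-(1-q^n)\zeta q^{n-1}B_{n-1}g .
\]
We use the first expression for $g=t^j$ with $j<0$, and the second for $j\geq0$. Since
$tf=\bd_nf+\RR_n\bu f$ for $f\in\Omega$, we obtain for all $n\geq0$
\begin{equation}\label{recA}
\Psi_{n+1}\bu f+\Psi_n\bd_nf=t\big(\Psi_n\bg_nf-(1-q^n)\Psi_{n-1}\bs_nf\big).
\end{equation}

Let $\bm_n(k)$ be the endomorphism $f\mapsto\overline{t^k\Psi_nf}$ of $\Omega$. By
\eqref{psi}, $t^{-1}\Psi_n\Lambda\subseteq\Psi_{n-1}\Lambda$, so $\bm_n(-k)=0$ for
$0\le k<n$. Let $\bF_n$ denote either $\sum_{k\geq0}\bm_n(-k)z^k$ or
$-\sum_{k\geq1}\bm_n(k)z^{-k}$. Multiply \eqref{recA} by $t^{-k}z^k$, reduce modulo
$\RR_0\Lambda$, and sum over $k\geq1$ or over $k\le0$, respectively. In both cases,
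\[
\bF_{n+1}\bu+\bF_n(\bd_n-z\bg_n)+(1-q^n)z\,\bF_{n-1}\bs_n=\delta_{n,0}\,\bd_0 .
\]
Put $\bZ_0=\bF_0-\bd_0\bT_0$, and $\bZ_n=\bF_n+(1-q^n)z\bF_{n-1}\bs_n\bT_n$ for $n\geq1$.
The last equation and \eqref{fracA} give $\bZ_n=-\bZ_{n+1}\bu\bT_n$. At $z=0$ we have
$\bZ_n=O(z^n)$ and $\bT_n=O(1)$. At $z=\infty$, both $\bZ_n$ and $\bT_n$ are $O(z^{-1})$.
In either case, iteration shows that $\bZ_0=0$.
\end{proof}

\section{The truncated sum and its limit}

Let $W_k=\det(\nu_{-k-N},\dots,\nu_{-k-1},\nu_k,\dots,\nu_{k+N-1})$, so that $W_0=1$.

\begin{thm}\label{thm:A}
Let $a_i=q/y_i$, $b_i=y_i$ and $\xi=(-1)^N\zeta y_1\dotsm y_N$. For $k\geq0$, we have
\begin{equation}\label{finA}
q^{k(k+N)}W_k=\frac1{\det(y_i^j)}\,
\det\Bigg(\sum_{\substack{n\in\Z\\-k\le j+Nn<k+N}}
\xi^{-n}q^{jn+N\binom n2}y_i^{j+Nn}\Bigg),
\end{equation}
where $1\le i\le N$ and $0\le j<N$. For $k>N$, we have
\begin{equation}\label{limA}
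q^{k(k+N)}W_k\equiv(1/\zeta;q)_\infty(q\zeta;q)_\infty
\prod_{i,j=1}^N(qy_j/y_i;q)_\infty\mod q^{k-N}.
\end{equation}
\end{thm}

As $k\to\infty$, these two formulas give the $A_{N-1}$ identity of
\cite[Proposition~6.1]{RS}.

\begin{proof}[Proof of \eqref{finA}]
Let $\pi(t)=\prod_i(1-t/y_i)$. Then $\RR_0f=G(qt)-\xi t^{-N}G(t)$, where $G=\pi f$. So a
linear form $L$ on $\Lambda$ vanishes on $\RR_0\Lambda$ if and only if
\[
q^lL(t^l)-\xi L(t^{l-N})=\sum_ic_iy_i^l\qquad(l\in\Z)
\]
for some row $c=c(L)$. This row is unique. Every row occurs, since the recurrence can be
solved in both directions.

Put $\gamma_{j+Nn}=\xi^{-n}q^{jn+N\binom n2}$ for $0\le j<N$, so that
$\xi\gamma_{l+N}=q^l\gamma_l$. With $x_l=q^l\gamma_lL(t^l)$, the recurrence becomes
$x_l-x_{l-N}=\gamma_l\sum_ic_iy_i^l$.

Let $\omega_k(L)$ list the $x_l$ for $l$ in the two windows $[-k-N,-k)$ and $[k,k+N)$,
each indexed by classes modulo $N$. It does not depend on $k$ when $c(L)=0$. By
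telescoping, the difference between the two coordinates of class $j$ is
$(c(L)\Theta_k)_j$, where $\Theta_k$ is the matrix in \eqref{finA}. Since
$\Theta_0=(y_i^j)$, Lemma~\ref{lem:lin} shows that $\det(\omega_k\omega_0^{-1})$ is the
right-hand side of \eqref{finA}.

When $k$ increases from $h$ to $h+1$, the product of the $q^l\gamma_l$ is multiplied by
$\xi q^{h+1}$ in the left window and by $q^{h+N}/\xi$ in the right window. The signs of
the two cyclic permutations cancel. Hence $\det(\omega_k\omega_0^{-1})=q^{k(k+N)}W_k$.
\end{proof}

\begin{proof}[Proof of \eqref{limA}]
We take the $a_i$ and $b_i$ to be indeterminates, and specialize them at the end. Put
\[
f_j=t^jA,\quad\rho_j=f_j-\zeta q^{-j}t^jB\quad(j<0),\qquad
f_j=t^jB,\quad\rho_j=f_j-\zeta^{-1}q^jt^jA\quad(j\geq0).
\]
Each $\rho_j$ is a scalar multiple of $\RR_0t^j$. Let $\widetilde W_k$ be defined like
$W_k$, with $\overline{f_j}$ in place of $\nu_j=\overline{t^j}$. Let $D_k$ be the
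determinant of
\[
(t^{-k-N},\dots,t^{-k-1},\rho_{-k},\dots,\rho_{k-1},t^k,\dots,t^{k+N-1})
\]
in the basis $t^{-k-N},\dots,t^{k+N-1}$. Let $\widetilde D_k$ be the same determinant
with $f_j$ in place of each outer monomial $t^j$. The family
$(\rho_{-k},\dots,\rho_{-1},t^{-N},\dots,t^{N-1},\rho_0,\dots,\rho_{k-1})$ is triangular
with determinant $d_k=q^{k^2}\prod_i(a_ib_i)^k$. Using it as a basis, we find
\[
D_k=d_kW_k,\qquad\widetilde D_k=d_k\widetilde W_k .
\]

Let $M\geq1$ and $k\geq M+N$, and work modulo $q^M$. We have $\rho_j\equiv f_j$ for
$|j|\geq M$, so $\rho_{-k},\dots,\rho_{k-1}$ involve only the monomials
$t^{-k},\dots,t^{k-1}$. Modulo these monomials, the outer $f_j$ are unitriangular. Hence
$D_k\equiv\widetilde D_k\equiv D_{k+1}$. So $D_k$ and $\widetilde D_k$ have a common limit
$D\in\Z[a,b,\zeta^{\pm1}][[q]]$, and $D_k\equiv D$ modulo $q^{k-N}$. When all $b_i$ vanish,
the determinant is triangular and $D=(1/\zeta;q)_\infty(q\zeta;q)_\infty$.

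Let a prime indicate that each $b_i$ is replaced by $qb_i$, with $\zeta$ unchanged. Since
$B\,\RR_1^\zeta g=\RR_0(B_1g)$, there is an endomorphism $\Gamma$ of $\Omega$ with
$\overline{Bg}=\Gamma\overline g{}'$ for all $g\in\Lambda$. As
$\overline{t^jB}=\zeta^{-1}q^j\overline{t^jA}$, we get
\[
\Gamma\,\overline{t^j}{}'=\zeta^{-1}q^j\,\overline{f_j}\quad(j<0),\qquad
\Gamma\,\overline{t^j}{}'=\overline{f_j}\quad(j\geq0).
\]
In particular $\Gamma=\zeta^{-1}\bs_1$. Taking determinants gives
\[
\det\Gamma\cdot W_k'=\zeta^{-N}q^{-kN-\binom{N+1}2}\widetilde W_k .
\]
Dividing by the case $k=0$, we find $\widetilde W_k=q^{kN}\widetilde W_0W'_k$, that is,
$\widetilde D_k=\widetilde W_0D'_k$. Here $\widetilde W_0=\det(f_{-N},\dots,f_{N-1})$ is
Sylvester's resultant. It equals $\prod_{i,j}(1-a_ib_j)$, the sign being fixed by its
value $1$ at $a=0$. So $D=\prod_{i,j}(1-a_ib_j)\,D'$, and by iteration
\[
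D=(1/\zeta;q)_\infty(q\zeta;q)_\infty\prod_{i,j}(a_ib_j;q)_\infty .
\]
For $a_i=q/y_i$ and $b_i=y_i$, we have $d_k=q^{k(k+N)}$, which proves \eqref{limA}.
\end{proof}

\part*{Final remarks and open problems}

\begin{remark}
In the notation of the first part, block tridiagonality implies that
$L(X^mP_{n,j})=0$ for $m<n$ and every $L\in\VV$. So the $P_{n,j}$ satisfy the conditions
of multiple orthogonality with respect to $r$ linear forms. For $r=1$, they are
continuous dual $q$-Hahn polynomials in base $q^2$, whose moments are given in \cite{KS}.
For $r>1$, the forms share one Pearson equation. This differs from the multiple
Askey-Wilson polynomials of \cite{NVA}, where one parameter of the weight varies.
\end{remark}

\begin{prob}
Are there finite versions of this kind for the seven exceptional reduced affine root
systems? Our method does not reach them, as it relies on the sum side being a determinant
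of series in one variable. We have also not treated Ramanujan's ${}_1\psi_1$ sum, which is
mentioned in \cite[Problem~1]{JVK}.
\end{prob}

\begin{prob}
Is there a combinatorial proof of Theorem~\ref{thm:main}? Each entry of $\nu_k$ is a
weighted count of paths, so the determinant in \eqref{quint} is a signed count of triples
of paths. One would like an involution that leaves only the terms of $2Q_k$.
\end{prob}

\renewcommand*{\refname}{}
\part*{References}
\vspace{-7mm}

\end{document}
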